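# A disproof of the cross number conjecture for finite abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross number conjecture predicts that $\mathsf k(G)=\mathsf k^*(G)$ and $\mathsf K(G)=\mathsf K^*(G)$ for every finite abelian group $G$. We disprove both equalities for every exponent $n>1$ that is not a prime power. For each odd prime $p$ and each $r\ge1$, we also determine both cross numbers of $C_2^r\oplus C_p^s$ for all large $s$, in terms of covering radii of binary codes. The main tool is a stable converse of the Alon–Füredi theorem. It is built on a one-prime version of the "two choices" gadget that Gao, Geroldinger, Wang and Zeng introduced for the Davenport constant.

## 1. Introduction

Let $G$ be a finite abelian group. The *cross number* of a sequence $S=g_1\cdots g_\ell$ over $G$ is
$$\mathsf k(S)=\sum_{i=1}^{\ell}\frac1{\operatorname{ord}(g_i)}.$$
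Let $\mathsf k(G)$ be its maximum over zero-sumfree sequences, and let $\mathsf K(G)$ be its maximum over minimal zero-sum sequences. Krause [14] introduced the cross number to study factorization in number fields.

Write $G=C_{q_1}\oplus\cdots\oplus C_{q_t}$ with prime powers $q_i$, and put
$$\mathsf k^*(G)=\sum_{i=1}^t\Big(1-\frac1{q_i}\Big),\qquad \mathsf K^*(G)=\mathsf k^*(G)+\frac1{\exp(G)},\qquad \Delta(G)=\mathsf k(G)-\mathsf k^*(G).$$
Taking $q_i-1$ copies of a generator of each summand shows that $\Delta(G)\ge0$. Appending to a zero-sumfree sequence the negative of its sum gives a minimal zero-sum sequence, so
$$\mathsf K(G)-\mathsf K^*(G)\ge\Delta(G)\ge0. \tag{1}$$

**Cross number conjecture** (see [13, Conjecture 1]). *Every finite abelian group satisfies $\mathsf K(G)=\mathsf K^*(G)$, and hence $\mathsf k(G)=\mathsf k^*(G)$.*

The conjecture goes back to a 1991 paper of Krause and Zahlten [15].

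### Previous results

Let $p,q$ be distinct primes. The conjecture is known in the following cases, among others:

- $p$-groups (Geroldinger [6]);
- $C_{p^m}\oplus C_{p^n}\oplus C_q^s$ and some related groups (Geroldinger and Schneider [7]);
- $H\oplus C_{q^m}$ with $H$ a $p$-group (Kim [13]).

He [12] and Kim [13] proved $\mathsf k=\mathsf k^*$ for further families, and Girard [8] proved general upper bounds. No group violating either equality was known [3, §2], and the statement still appears as a conjecture in [19], from October 2026.

Two related conjectures were disproved in 2026. Wang [18] disproved a different conjecture, due to Girard, on the cross numbers of long zero-sumfree sequences. Gao, Geroldinger, Wang and Zeng [5] disproved the conjecture $\mathsf D(C_n^r)=r(n-1)+1$ for the Davenport constant.

### New results

Write $\mathsf r_p(G)$ for the $p$-rank of $G$.

**Theorem A.** *For any two distinct primes $p,q$ there is an integer $R=R(p,q)$ such that every finite abelian group $G$ satisfies*
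$$\mathsf K(G)-\mathsf K^*(G)\ \ge\ \mathsf k(G)-\mathsf k^*(G)\ \ge\ \Big\lfloor\frac{\min\{\mathsf r_p(G),\mathsf r_q(G)\}}{R}\Big\rfloor .$$

Together with [6], this shows that the conjecture holds for all groups of exponent $n>1$ if and only if $n$ is a prime power. It also gives $\mathsf k(C_6^s)>s\,\mathsf k(C_6)$ for large $s$. No example with $\mathsf k(G^s)\neq s\,\mathsf k(G)$ was known [3, §3].

For exponent $2p$ we obtain an exact formula. The covering radius $\rho(D)$ of a linear code $D\le\mathbb F_2^N$ is the largest Hamming distance from a vector of $\mathbb F_2^N$ to $D$. Put
$$w(j)=\max\{N-2\rho(D):\ N\ge0,\ D\le\mathbb F_2^N,\ \dim D\le j\}.$$
Then $w(0)=0$, and $w(j)=\Theta(2^{j/2})$ by Lemma 9 below.

**Theorem B.** *Let $p$ be an odd prime, let $r,s\ge1$, and let $G=C_2^r\oplus C_p^s$. Then $\mathsf K(G)=\mathsf k(G)+\frac1{2p}$ and*
$$\mathsf k(G)\le\mathsf k^*(G)+\max_{0\le j\le r}\frac{w(j)-pj}{2p},$$
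*with equality whenever $s$ is sufficiently large in terms of $r$ and $p$. In particular:*

1. *$\Delta(C_2^{12}\oplus C_3^s)\ge 5/3$ for all large $s$.*
2. *The least $r$ for which the conjecture fails for some $C_2^r\oplus C_p^s$ is $2\log_2p+2\log_2\log_2p+O(1)$.*

The lower bounds come from a theorem on hyperplane covers. Let $Q_n=\{0,1\}^n$, regarded as a subset of $\mathbb F^n$ for a field $\mathbb F$.

**Theorem C.** *Suppose $\operatorname{char}\mathbb F\ne2$ and $0\in X\subseteq Q_n$. Let $f\in\mathbb Z[x_1,\dots,x_n]$ have degree at most $d$. Suppose that $f(x)=0$ in $\mathbb Z$ for all $x\in X\setminus\{0\}$, and that $f(0)\neq0$ in $\mathbb F$. Then for some $m$ there are at most $m+d$ affine hyperplanes in $\mathbb F^{n+m}$ that miss the origin and cover every other point of $X\times Q_m$.*

Over $\mathbb Q$ this is an exact converse to the degree bound of Alon and Füredi [1]. Indeed, let $P(x,y)$ be the product of the equations of such hyperplanes. Then $\sum_{y\in Q_m}(-1)^{|y|}P(x,y)$ has degree at most $d$, vanishes on $X\setminus\{0\}$, and is nonzero at $0$. Here and below, $|y|$ is the Hamming weight.

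Our counterexamples have very large rank. They do not decide the cyclic case, which according to [3] is the case that Krause and Zahlten themselves stated.

### The method

The key idea comes from [5, §3]. There, the choice of a subsequence is treated as a vector of bits. One adjoins gadgets that act nonlinearly on these bits but cost nothing relative to the conjectured bound. The basic gadget [5, Lemma 3.1] contributes zero unless two bits both equal one, in which case it contributes one of two prescribed values.

The gadgets of [5] are free for length but not for cross number. A new coordinate $C_{pq}$ with $pq-1$ terms of order $pq$ adds less than $1$ to the cross number, while it adds $2-\frac1p-\frac1q$ to $\mathsf k^*$.

In Section 2 we rebuild the gadget inside a single odd prime. We then chain copies of it, as in the arrays of [5, Proposition 3.3], to detect arbitrary subcubes. In Section 3 a tiling argument passes from subcubes to arbitrary polynomials. Sections 4–6 apply this to cross numbers.

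Three other ideas influenced the proof. Zero-sum problems were related to coverings by cosets in [4]. Dividing the nonzero points of a cube between two primes is the idea of Barrington, Beigel and Rudich [2]. Turning a signed tiling into a true tiling in a larger product is in the spirit of Gruslys, Leader and Tan [10] and Gruslys, Leader and Tomon [11].

The only nonelementary outside result in our proofs is Spencer's theorem [17]. It is used only to estimate $w(j)$ from above.

## 2. Gadgets of cost zero

A *pointed set* is a pair $(X,o)$ with $o\in X\subseteq Q_n$, where $n\ge1$. We call $o$ the *base point*, and we omit it from the notation when $o=0$.

**Definition.** The pointed set $(X,o)$ is *$d$-coverable over $\mathbb F$* if there are $m\ge0$, a point $o'\in Q_m$, and $m+d$ affine functions on $\mathbb F^{n+m}$ such that $(o,o')$ is the unique point of $X\times Q_m$ at which none of the functions vanishes.

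Thus each function costs one unit, and each auxiliary variable earns one unit. The constant function $1$ is allowed. By replacing some auxiliary variables $y_i$ with $1-y_i$, we may always take $o'=0$. Theorem C asserts that $X$ is $d$-coverable.

**Lemma 1.** *Let $(X,o)$ be a pointed set in $Q_n$, and let $\ell_1,\dots,\ell_u$ be affine functions on $\mathbb F^{n+v}$. Suppose that $X'\subseteq Q_{n+v}$ contains every point of $X\times Q_v$ at which no $\ell_i$ vanishes, and that $(o,y_0)$ is such a point. If $(X',(o,y_0))$ is $d$-coverable, then $(X,o)$ is $(d+u-v)$-coverable.*

*Proof.* Take the $m+d$ functions that work for $X'$, together with $\ell_1,\dots,\ell_u$. If none of them vanishes at a point of $X\times Q_{v+m}$, then that point lies in $X'\times Q_m$, so it is the distinguished point. None vanishes at the distinguished point. The number of functions is $(v+m)+(d+u-v)$. ∎

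In the rest of this section and in Section 3, assume $\operatorname{char}\mathbb F\neq2$.

**Rounding.** Let $\ell$ be an affine function with $\ell(o)\in\{0,1\}$. To *round* $\ell$ is to replace $(X,o)$ by
$$X'=\{(x,y)\in X\times\{0,1\}:\ 1-y-\ell(x)\ne0\},\qquad o'=(o,\ell(o)).$$
We call the new variable $y$ a *rounding of $\ell$*. On $X'$ we have
$$\ell(x)\in\{0,1\}\ \Longrightarrow\ y=\ell(x). \tag{2}$$

Suppose $(X',o')$ is obtained from $(X,o)$ by finitely many roundings. Then:

- **(R1)** The only point of $X'$ lying over $o$ is $o'$. This follows from (2).
- **(R2)** If $(X',o')$ is $d$-coverable, then so is $(X,o)$. This follows from Lemma 1 with $u=v=1$.

A *bit* is an affine function that takes only the values $0$ and $1$ on the current set. A bit remains a bit after further roundings.

**Lemma 2 (two choices).** *Let $c,z$ be bits with $c(o)=0$. After three roundings there are bits $u,v$ such that, at every point,*
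$$(u,v)\neq(0,0)\iff c=z=1 .$$

*Proof.* Let $t$ be a rounding of $c+z$, and put $g=c+z-t$. If $cz=0$, then $g=0$ by (2). In particular, $g$ vanishes at the base point. If $c=z=1$, then $g\in\{1,2\}$.

Let $u$ be a rounding of $g$, and let $v$ be a rounding of $g/2$. By (2), $g=0$ gives $u=v=0$, $g=1$ gives $u=1$, and $g=2$ gives $v=1$. ∎

A *subcube of codimension $k$* is a subset of $Q_n$ obtained by fixing $k$ coordinates.

**Lemma 3.** *Let $T$ be a subcube of codimension $k$ with $o\notin T$. After finitely many roundings there are bits $s_1,\dots,s_k$ such that, at every point lying over $x\in X$,*
$$(s_1,\dots,s_k)\ne0\iff x\in T .$$

*Proof.* Write $T=\{a_1=\dots=a_k=1\}$, where each $a_i$ has the form $x_l$ or $1-x_l$. Since $o\notin T$, we may assume $a_1(o)=0$. By induction on $j$, we construct a vector $s=(s_1,\dots,s_j)$ of bits that is nonzero exactly when $a_1=\dots=a_j=1$. For $j=1$, take $s_1=a_1$.

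Suppose $s$ has been constructed for some $j<k$. It vanishes at the base point. Put $z_1=a_{j+1}$. For $i=1,\dots,j$ in turn, apply Lemma 2 to $s_i,z_i$ to obtain bits $u_i,v_i$, and put
$$z_{i+1}=z_i-v_i .$$
Since $v_i=1$ implies $z_i=1$, the function $z_{i+1}$ is a bit and $z_{i+1}\le z_i$ pointwise. Hence
$$s'=(u_1,\dots,u_j,\ z_1-z_{j+1})$$
is a vector of $j+1$ bits.

If $s=0$ or $z_1=0$, then $s_iz_i=0$ for every $i$. All $u_i$ and $v_i$ then vanish, so $s'=0$.

If $s\neq0$ and $z_1=1$, let $i$ be least with $s_i=1$. Then $v_1=\dots=v_{i-1}=0$, so $z_i=1$. Therefore $u_i=1$ or $v_i=1$. In the second case $z_{j+1}=0$, so the last entry of $s'$ is $1$. In both cases $s'\ne0$. ∎

A *partition of width $k$* of $(X,o)$ is a finite family of subcubes $T_\alpha$ of codimension at most $k$ such that $X\setminus\{o\}$ is the disjoint union of the sets $X\cap T_\alpha$.

**Lemma 4.** *If $(X,o)$ has a partition of width $k$, then it is $k$-coverable.*

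*Proof.* No $T_\alpha$ contains $o$. Apply Lemma 3 to each $T_\alpha$ in turn, and pad the resulting vector of bits with zeros to get $s^\alpha=(s^\alpha_1,\dots,s^\alpha_k)$. Let $(X',o')$ be the final pointed set. Consider the $k$ affine functions
$$1-\sum_\alpha s_i^\alpha\qquad(1\le i\le k).$$
They all equal $1$ at $o'$.

By (R1), any other point of $X'$ lies over some $x\ne o$. At that point exactly one vector $s^\alpha$ is nonzero, so one of the $k$ functions vanishes. Thus $(X',o')$ is $k$-coverable, and (R2) finishes the proof. ∎

The cost in Lemma 4 does not depend on the number of subcubes.

## 3. Proof of Theorem C

An integer polynomial is a signed sum of indicators of subcubes. We first remove the signs.

**Lemma 5.** *Let $0\in X\subseteq Q_n$. Let $f\in\mathbb Z[x_1,\dots,x_n]$ have degree at most $d$, with $f(0)=1$ and $f=0$ on $X\setminus\{0\}$. Then, for some $m$, the set $X\times Q_m$ has a partition of width $m+d$. Consequently $X$ is $d$-coverable.*

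*Proof.* On $Q_n$, a monomial of degree at most $d$ is the indicator of a subcube of codimension at most $d$. Write $1-f$ as a sum of monomials with coefficients $\pm1$, allowing repetitions. This gives subcubes $P_1,\dots,P_a$ and $R_1,\dots,R_b$ of codimension at most $d$ such that, with $P_0=X\setminus\{0\}$,
$$\#\{0\le i\le a:\ x\in P_i\}=\#\{1\le j\le b:\ x\in R_j\}\qquad\text{for all }x\in X. \tag{3}$$

*Step 1: a family of matchings.* Regard cubes as graphs, with two vertices adjacent when they differ in one coordinate. For large $h$, choose distinct vertices $u_0=0,u_1,\dots,u_a$ of even weight and distinct vertices $v_1,\dots,v_b$ of odd weight in $Q_h$.

Add one new coordinate for each pair $(i,j)$, with unit vector $e_{ij}$. This gives a cube $Q_t$ with $t=h+(a+1)b$. We identify $Q_h$ with the face on which the new coordinates vanish.

For each $(i,j)$, choose a shortest path from $u_i$ to $v_j$ in $Q_h$, and let $W_{ij}$ be the translate of its vertex set by $e_{ij}$. The sets $W_{ij}$ are disjoint from each other and from $Q_h$. Both $W_{ij}$ and $W_{ij}\cup\{u_i,v_j\}$ are vertex sets of paths with an even number of vertices. Hence both have perfect matchings.

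For $x\in X$, put
$$V_x=\{u_i:x\in P_i\}\ \cup\ \{v_j:x\in R_j\}\ \cup\ \bigcup_{i,j}W_{ij}.$$
By (3), we can pair the vertices $u_i$ in $V_x$ bijectively with the vertices $v_j$ in $V_x$. Match $W_{ij}\cup\{u_i,v_j\}$ for each chosen pair, and match $W_{ij}$ alone for every other pair. This gives a perfect matching $\mathcal M_x$ of $V_x$ by edges of $Q_t$.

*Step 2: the partition.* Put $m=nt$, and write $y\in Q_m$ as $(y^1,\dots,y^t)$ with blocks $y^l\in Q_n$. Define $\varphi:Q_m\to Q_t$ by setting $\varphi(y)_l=1$ exactly when $y^l\neq0$. Split $X\times Q_m$ into
$$E_1=\{(x,y):\varphi(y)\in V_x\},\qquad E_2=\{(x,y):\varphi(y)\notin V_x\}.$$

The set $E_1$ is the disjoint union of the sets $\{x\}\times\varphi^{-1}(e)$ over $x\in X$ and $e\in\mathcal M_x$. If the edge $e$ has direction $l$, then membership in $\varphi^{-1}(e)$ does not depend on the block $y^l$. So $\{x\}\times\varphi^{-1}(e)$ is a disjoint union of subcubes obtained by fixing $x$ and all blocks except $y^l$. Each has codimension $n+(m-n)=m$.

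To treat $E_2$, fix $y$ and put $X_y=\{x\in X:\varphi(y)\notin V_x\}$. If $y=0$, then $\varphi(y)=u_0$, so $X_y=X\setminus P_0=\{0\}$. This accounts for the origin.

If $y\ne0$, then $\varphi(y)\neq u_0$. Hence $X_y$ is one of
$$\varnothing,\qquad X,\qquad X\setminus P_i\ \ (i\ge1),\qquad X\setminus R_j .$$
The complement of a subcube of codimension at most $d$ is a disjoint union of subcubes of codimension at most $d$: classify its points by the first defining condition that fails. Therefore $X_y\times\{y\}$ is a disjoint union of intersections of $X\times Q_m$ with subcubes of codimension at most $m+d$.

Together these subcubes form a partition of width $m+d$. By Lemma 4, $X\times Q_m$ is $(m+d)$-coverable. Lemma 1 with $u=0$ and $v=m$ shows that $X$ is $d$-coverable. ∎

It remains to allow values of $f(0)$ other than $1$.

*Proof of Theorem C.* Changing the sign of $f$ if necessary, let $M=f(0)\ge1$. Put
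$$Y=\{y\in Q_{M+1}:\ |y|\ne M\},\qquad A(y)=\sum_{j=0}^{M-1}(-1)^j\sigma_j(y),\qquad B(y)=(-1)^My_1\cdots y_M,$$
where $\sigma_j$ is the $j$th elementary symmetric polynomial.

We have $A(0)=1$, and $A(y)=(-1)^{M-1}\binom{|y|-1}{M-1}$ for nonzero $y\in Q_{M+1}$. On $Y\setminus\{0\}$, both $A$ and $B$ therefore vanish except at the all-ones vector. There $A=(-1)^{M-1}M$ and $B=(-1)^M$. Hence $A+MB$ is the indicator of $0$ on $Y$.

Take $n$ blocks of variables $y^1,\dots,y^n$, each of size $M+1$, and write
$$\prod_{i=1}^n\big(A(y^i)+MB(y^i)\big)=\prod_{i=1}^nA(y^i)+M\,H(y).$$
Here $H$ has integer coefficients and degree at most $nM$. Define
$$g(x,y)=\prod_{i=1}^n(1-x_i)\prod_{i=1}^nA(y^i)+f(x)H(y).$$
The first summand has degree at most $n+n(M-1)=nM$. Thus $\deg g\le d+nM$.

On $X$ we have $f(x)=M\prod_i(1-x_i)$. So on $X\times Y^n$,
$$g(x,y)=\prod_{i=1}^n(1-x_i)\prod_{i=1}^n\big(A(y^i)+MB(y^i)\big),$$
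which is the indicator of the origin. By Lemma 5, $X\times Y^n$ is $(d+nM)$-coverable.

Now consider the $n$ affine functions $y^i_1+\dots+y^i_{M+1}-M$ over $\mathbb F$. They are nonzero at the origin because $M\ne0$ in $\mathbb F$. Every point of $X\times Q_{n(M+1)}$ at which none of them vanishes lies in $X\times Y^n$. Apply Lemma 1 with $u=n$ and $v=n(M+1)$. Since
$$(d+nM)+n-n(M+1)=d,$$
the set $X$ is $d$-coverable. ∎

## 4. From coverings to cross numbers

**Proposition 6.** *Let $p,q$ be distinct primes. Suppose that $Q_N=X_p\cup X_q$, where both sets contain $0$. Suppose that $X_p$ is $d_p$-coverable over $\mathbb F_p$ with $m$ auxiliary variables, and that $X_q$ is $d_q$-coverable over $\mathbb F_q$ with $m'$ auxiliary variables. Then*
$$\Delta\big(C_p^{\,m+d_p}\oplus C_q^{\,m'+d_q}\big)\ \ge\ \frac N{pq}-\frac{d_p}p-\frac{d_q}q .$$

*Proof.* Put $a=m+d_p$ and $b=m'+d_q$. Take both distinguished points to be the origin, and scale every affine function to have constant term $1$. The functions are then $1-L_i$ and $1-L'_i$, where $L_i$ and $L'_i$ are the coordinates of linear maps
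$$L:\mathbb F_p^{N+m}\to\mathbb F_p^a,\qquad L':\mathbb F_q^{N+m'}\to\mathbb F_q^b .$$

Write $e_i$ for standard basis vectors. Let $S$ be the sequence over $\mathbb F_p^a\oplus\mathbb F_q^b$ consisting of:

1. the terms $(Le_i,L'e_i)$ for $1\le i\le N$;
2. the terms $(Le_{N+i},0)$ for $1\le i\le m$;
3. the terms $(0,L'e_{N+i})$ for $1\le i\le m'$;
4. $p-2$ copies of each standard basis vector of $\mathbb F_p^a$, and $q-2$ copies of each standard basis vector of $\mathbb F_q^b$.

Consider a subsequence with sum zero. Let $x\in Q_N$, $y\in Q_m$ and $y'\in Q_{m'}$ record its terms of the first three kinds.

In the $i$th coordinate of $\mathbb F_p^a$ we have $L_i(x,y)+c_i=0$, where $0\le c_i\le p-2$ counts the selected terms of the fourth kind in that coordinate. Thus $L_i(x,y)\ne1$ for every $i$. In the same way, $L'_i(x,y')\neq1$ for every $i$.

It follows that $x\in X_p$ forces $(x,y)=0$, and that $x\in X_q$ forces $(x,y')=0$. At least one of these applies, so $x=0$. Then both apply, so $y=0$ and $y'=0$. The coordinate equations now show that no term of the fourth kind is selected. Hence $S$ is zero-sumfree.

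Terms of the first kind have order at most $pq$. Therefore
$$\mathsf k(S)\ge\frac N{pq}+\frac{m+a(p-2)}p+\frac{m'+b(q-2)}q .$$
Subtracting $\mathsf k^*=a(p-1)/p+b(q-1)/q$ gives the result. ∎

**Lemma 7.** *We have $\Delta(G\oplus H)\ge\Delta(G)+\Delta(H)$. If $G_0$ is the subgroup of elements of squarefree order in $G$, then $\Delta(G)\ge\Delta(G_0)$.*

*Proof.* For the first claim, concatenate zero-sumfree sequences over $G$ and $H$, and note that $\mathsf k^*$ is additive.

For the second, write $G=\bigoplus_i\langle g_i\rangle$ with $\operatorname{ord}(g_i)=p_i^{a_i}$ and $p_i$ prime. Let $T$ consist of $p_i^{a_i-1}-1$ copies of each $g_i$. Its image in $G/G_0$ is zero-sumfree. Hence $ST$ is zero-sumfree whenever $S$ is a zero-sumfree sequence over $G_0$. Finally,
$$\mathsf k(T)=\sum_i\big(p_i^{-1}-p_i^{-a_i}\big)=\mathsf k^*(G)-\mathsf k^*(G_0). \qquad ∎$$

## 5. Two odd primes

**Proposition 8.** *For distinct odd primes $p,q$ there are $a,b$ with $\Delta(C_p^a\oplus C_q^b)>0$.*

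*Proof.* For a prime $\ell$, let $\mathbb Z_{(\ell)}$ be the ring of rationals with denominator prime to $\ell$.

*Claim.* Let $\ell$ be an odd prime. Let $h\in\mathbb Q[k]$ satisfy $h(0)=1$ and $h(\mathbb Z)\subseteq\mathbb Z_{(\ell)}$. Then
$$X(\ell,h)=\{0\}\cup\{x\in Q_N:\ \ell\nmid|x|\ \text{ or }\ h(|x|)=0\}$$
is $(\deg h+\ell-1)$-coverable over $\mathbb F_\ell$.

To prove this, write $h(k)=\sum_{j\le\deg h}c_j\binom kj$. The $c_j$ are iterated differences of $h$ at $0$, so they lie in $\mathbb Z_{(\ell)}$. Let $M$ be a common denominator of the $c_j$ that is prime to $\ell$. The integer polynomial $M\sum_jc_j\sigma_j(x)$ equals $Mh(|x|)$ on $Q_N$. By Theorem C, the set $\{0\}\cup\{x:h(|x|)=0\}$ is $(\deg h)$-coverable. Lemma 1, with $v=0$ and the functions $x_1+\dots+x_N-i$ for $1\le i\le\ell-1$, proves the claim.

*The two polynomials.* Let $t$ be a positive integer, and put
$$N=p^2(p+1)qt,\qquad L=p(p-1)t,\qquad J=N/p^2=(p+1)qt .$$
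Define the disjoint sets of integers
$$Z_0=\{1\le z\le N:\ pq\mid z,\ p^2\nmid z\},\qquad Z_1=\{1\le z\le pL:\ p\nmid z\}.$$
Then $|Z_0|=(p^2-1)t$ and $|Z_1|=p(p-1)^2t$. Put
$$h_p(k)=\prod_{z\in Z_0\cup Z_1}\frac{z-k}{z},\qquad h_q(k)=\prod_{i=1}^{J}\Big(1-\frac k{p^2i}\Big).$$
Both polynomials equal $1$ at $0$. Their degrees are $(p-1)(p^2+1)t$ and $(p+1)qt$, respectively.

We check that $h_p(k)\in\mathbb Z_{(p)}$ for every integer $k$. The denominator $\prod z$ has $p$-adic valuation exactly $|Z_0|$.

- If $p\mid k$, then $p$ divides $z-k$ for every $z\in Z_0$, which suffices.
- If $p\nmid k$, then $\prod_{z\in Z_1}(z-k)$ has the same $p$-adic valuation as $\prod_{z=1}^{pL}(z-k)$. The latter product is divisible by $(pL)!$, whose valuation is at least $L+L/p=(p^2-1)t=|Z_0|$.

Next, $h_q(k)=(-1)^J\binom{k/p^2-1}{J}$. Binomial coefficient polynomials map $\mathbb Z_{(q)}$ into itself, by $q$-adic continuity. Hence $h_q(\mathbb Z)\subseteq\mathbb Z_{(q)}$.

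*The covering.* Put $X_p=X(p,h_p)$ and $X_q=X(q,h_q)$. Let $x\in Q_N$ have weight $k\ge1$.

- If $pq\nmid k$, then $x\in X_p\cup X_q$ by definition.
- If $p^2\mid k$, then $h_q(k)=0$.
- In the remaining case $k\in Z_0$, so $h_p(k)=0$.

Thus $X_p\cup X_q=Q_N$. The claim and Proposition 6 give a group $C_p^a\oplus C_q^b$ with
$$\Delta\ \ge\ p(p+1)t-\frac{(p-1)(p^2+1)t+p-1}{p}-\frac{(p+1)qt+q-1}{q}\ >\ \frac{(p-1)^2}{p}\,t-2 .$$
Since $(p-1)^2/p\ge4/3$, the right side is positive for $t=2$. ∎

## 6. Exponent $2p$, and the proofs of Theorems A and B

The following estimate is known in coding theory; see [9, 16]. We include the short argument. It uses Spencer's theorem [17]: there is an absolute constant $\kappa$ such that every real $n\times n$ matrix $A$ with entries in $[-1,1]$ satisfies $\|A\varepsilon\|_\infty\le\kappa\sqrt n$ for some $\varepsilon\in\{\pm1\}^n$.

**Lemma 9.** *For $j\ge1$ we have $2^{(j-1)/2}\le w(j)\le\kappa\,2^{j/2}$.*

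*Proof.* A code of length $N$ and dimension at most $j$ has the form $D=\{(u\cdot h_i)_{i\le N}:u\in\mathbb F_2^j\}$ with $h_i\in\mathbb F_2^j$. By the definition of the covering radius,
$$N-2\rho(D)=\min_{\varepsilon\in\{\pm1\}^N}\ \max_{u\in\mathbb F_2^j}\ \sum_{i=1}^N\varepsilon_i(-1)^{u\cdot h_i}.$$

For the lower bound, let $h_i$ run through the $N=2^{j-1}$ vectors with first coordinate $1$. For any $\varepsilon$, the mean square of the sum over $u$ is $N$. Changing the first coordinate of $u$ changes the sign of the sum. So the maximum is at least $\sqrt N$.

For the upper bound, pair off equal vectors $h_i$ and give the members of each pair opposite signs. At most $2^j$ vectors remain. Apply Spencer's theorem to the corresponding matrix $\big((-1)^{u\cdot h_i}\big)$, padded with zero columns. ∎

*Proof of Theorem B.* For $u,x\in\mathbb F_2^N$, identified with $Q_N$, write
$$\chi_u(x)=(-1)^{u\cdot x}=\prod_{i:\,u_i=1}(1-2x_i).$$
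This is an integer polynomial of degree $|u|$.

*The lower bound.* Let $1\le j\le r$, and let $D\le\mathbb F_2^N$ attain $w(j)$. Put $\rho=\rho(D)$ and $C=D^\perp$. Choose a set $U$ of representatives of $\mathbb F_2^N/D$, each of weight at most $\rho$, and put
$$f=\sum_{u\in U}\chi_u .$$
For $x\in C\setminus\{0\}$, the map $u\mapsto\chi_u(x)$ is a nontrivial character of $\mathbb F_2^N/D$, so $f(x)=0$. Also $f(0)=|U|$ is a power of $2$. By Theorem C, the set $X_p=C$ is $\rho$-coverable over $\mathbb F_p$.

Let $b_1,\dots,b_j$ span $D$. The functions $1-b_i\cdot x$ show that $X_2=\{0\}\cup(Q_N\setminus C)$ is $j$-coverable over $\mathbb F_2$ with no auxiliary variables. Proposition 6 gives an integer $s_j$ with
$$\Delta(C_2^j\oplus C_p^{s_j})\ge\frac N{2p}-\frac\rho p-\frac j2=\frac{w(j)-pj}{2p}.$$
By Lemma 7, the same bound holds for $C_2^r\oplus C_p^s$ whenever $s\ge s_j$. For $j=0$, the required bound is $\Delta\ge0$.

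*The upper bound.* Let $S$ be zero-sumfree over $G=\mathbb F_2^r\oplus\mathbb F_p^s$. Suppose it has $a$ terms of order $2$, $b$ terms of order $p$, and $N$ terms of order $2p$.

The terms of order $2$ are linearly independent. Let $V\le\mathbb F_2^r$ be their span, and put $j=r-a$. Let $C\le\mathbb F_2^N$ consist of the selections of terms of order $2p$ whose sum has its $\mathbb F_2^r$-component in $V$. Then $D=C^\perp$ has dimension at most $j$.

Let $x\in Q_N$ and $y\in Q_b$ select terms of orders $2p$ and $p$, respectively. Let $L_1(x,y),\dots,L_s(x,y)$ be the $\mathbb F_p$-coordinates of the sum of the selected terms. Define, over $\mathbb F_p$,
$$f(x)=\sum_{y\in Q_b}(-1)^{|y|}\prod_{i=1}^s\big(1-L_i(x,y)^{p-1}\big).$$
The alternating sum kills every monomial that omits some $y_l$. Hence $\deg f\le d$, where $d=s(p-1)-b$.

Suppose that $x\in C$ and all $L_i(x,y)$ vanish. Then terms of order $2$ complete the selection to a zero sum, which forces $(x,y)=0$. Thus $f(0)=1$ and $f=0$ on $C\setminus\{0\}$.

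Since $p$ is odd, $f$ agrees on $Q_N$ with an $\mathbb F_p$-linear combination of the $\chi_u$ with $|u|\le d$. For every $v\in\mathbb F_2^N$ we have
$$\sum_{x\in C}f(x)\chi_v(x)=1 .$$
On the other hand, $\sum_{x\in C}\chi_u(x)\chi_v(x)=0$ unless $u+v\in D$. So every $v$ is within distance $d$ of $D$, that is, $\rho(D)\le d$. Therefore
$$\mathsf k(S)-\mathsf k^*(G)=\frac N{2p}-\frac dp-\frac j2\le\frac{w(j)-pj}{2p}.$$

*The value of $\mathsf K(G)$.* If a minimal zero-sum sequence has a term of order $2p$, deleting that term shows that its cross number is at most $\mathsf k(G)+\frac1{2p}$.

Otherwise, by minimality, the sequence lies in $\mathbb F_2^r$ or in $\mathbb F_p^s$. A zero-sumfree sequence over $\mathbb F_2^r$ has length at most $r$. Over $\mathbb F_p^s$ it has length at most $s(p-1)$, since $d\ge0$ above. Including the one-term sequence $0$, the cross number is thus at most
$$\max\Big\{1,\ \frac{r+1}2,\ \frac{s(p-1)+1}p\Big\}\le\mathsf k^*(G).$$
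Together with (1), this gives $\mathsf K(G)=\mathsf k(G)+\frac1{2p}$.

*The two consequences.* Lemma 9 gives $w(12)\ge\lceil2^{11/2}\rceil=46$, and $(46-36)/6=5/3$. This proves part 1.

The least $r$ in part 2 is the least $j$ with $w(j)>pj$. By Lemma 9, this inequality requires $2^{j/2}/j>p/\kappa$, and it holds once $2^{j/2}/j>\sqrt2\,p$. Hence that least $j$ is $2\log_2p+2\log_2\log_2p+O(1)$. ∎

*Proof of Theorem A.* There is a group $C_p^a\oplus C_q^b$ with $\Delta>0$. This follows from Proposition 8 if both primes are odd, and from Theorem B if one of them is $2$.

By Lemma 7, taking a direct sum of enough copies and adding further cyclic summands gives an integer $R$ with $\Delta(C_{pq}^R)\ge1$.

Let $G$ be any finite abelian group, and put $t=\lfloor\min\{\mathsf r_p(G),\mathsf r_q(G)\}/R\rfloor$. The subgroup $G_0$ of elements of squarefree order has $(C_{pq}^R)^t$ as a direct summand. Lemma 7 gives $\Delta(G)\ge\Delta(G_0)\ge t$, and (1) completes the proof. ∎
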